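\documentclass[12pt]{iopart}
\usepackage{iopams}
\begin{document}
\title{\rm \bf Exact limits on multi-parameter tests of post-Newtonian theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
General relativity can be tested by fitting the post-Newtonian (PN) coefficients of a binary's gravitational wave phase independently of one another. With all logarithmic terms free, and at any order of truncation, we find the error in the leading coefficient of each PN order in closed form. The result is exact for power-law noise and asymptotically exact for a general noise curve. The signal-to-noise ratio $\rho$ needed to reach order $v^N$ grows as $N^{(1+o(1))N^2/12}$, and a loud LISA binary falls far short of the complete 4.5PN test. We also show that, with infinitely many orders free, the number of measurable principal components is asymptotic to an explicit constant times $\ln\rho$.
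\end{abstract}
\maketitle

Two black holes in a close orbit emit gravitational waves whose frequency rises as the orbit shrinks. A detector follows the phase of this chirp over many cycles, and post-Newtonian (PN) theory predicts the phase as a series in the orbital velocity. Successive terms come from different nonlinear effects: tails at 1.5PN, tails of tails at 3PN and tails of memory at 4PN. Measuring the terms separately would therefore check general relativity (GR) one effect at a time.

Consider a quasi-circular binary and keep the amplitude at leading order. In units $G=c=1$, the stationary phase approximation to the signal is $\tilde h(f)={\cal A}f^{-7/6}e^{i\Psi}$, with
\begin{equation}
\Psi=\sum_{k=0}^{N}\sum_{j=0}^{m_k-1}\psi_{kj}\,v^{k-5}(\ln v)^j,
\qquad v=(\pi Mf)^{1/3}.
\label{phase}
\end{equation}
Here $M$ is a fixed reference mass, which we set equal to the true redshifted total mass. There are $m_k$ terms at order $(k/2)$PN, and the phase and time of coalescence are contained in $\psi_{50}$ and $\psi_{80}$. We write $\psi_k\equiv\psi_{k,m_k-1}$ for the leading coefficient at order $k$, the one that does not depend on the scale chosen inside the logarithm.

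For non-spinning binaries the series is known to 4.5PN~\cite{BFHLT}, where
\[
(m_0,\ldots,m_9)=(1,0,1,1,1,2,2,1,3,2).
\]
At higher orders repeated tail interactions supply further powers of $v^6\ln v$~\cite{logs}. In statements about large $N$ we accordingly assume
\begin{equation}
m_k=k/6+O(1).
\label{mult}
\end{equation}
Our finite-order results hold for any $m_k$.

Building on a test of the tail term~\cite{BS}, Arun, Iyer, Qusailah and Sathyaprakash~\cite{AIQS} proposed to fit all the coefficients at once. They found numerically that the Laser Interferometer Space Antenna (LISA) could measure most of them through 3.5PN. Their Fisher matrix was so ill-conditioned that they froze the logarithms, which left eight parameters.

Most later tests vary only one or a few coefficients~\cite{few}, and such tests now reach the 4PN and 4.5PN terms~\cite{fourPN}. The simultaneous 3.5PN test, with its two logarithms, has been shown to be feasible with multiband observations~\cite{multiband}. Another approach is to measure only the principal components of the deformations~\cite{PCA}. A recent analysis of two loud events constrains three components out of eight~\cite{Kumar}. These results are numerical and refer to a fixed PN order. To our knowledge, neither the errors at general order nor the growth of the number of measurable components has been determined.

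In this Letter we determine both. For power-law noise the errors are given exactly by equation~(\ref{exact}), and are bracketed by the elementary bounds~(\ref{bracket}). For a general noise curve they obey the asymptotic formula~(\ref{szego}), in which the detector enters through a single geometric mean. Equation~(\ref{law}) gives the resulting growth with PN order, which we extend to multiband data. Finally, equation~(\ref{pca}) gives the decay rate of the principal components with all orders free, and this fixes the optimal threshold~(\ref{threshold}) for detecting a deviation from GR.

Related mathematics exists in other fields. Distances between real exponentials have been bounded in control and approximation theory~\cite{control}. Rapid decay of Fisher eigenvalues has been traced to Vandermonde structure and analyticity in the study of `sloppy' models~\cite{sloppy}. Here we need exact values and matching bounds, for exponents whose multiplicities grow as in~(\ref{mult}).

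We begin by expressing the errors as distances. Let the signal be observed for $f_1\le f\le f_2$, let $v_c$ be the velocity at $f=\sqrt{f_1f_2}$, and put
\begin{equation}
x=\ln\frac{v}{v_c},\qquad \ell=\frac16\ln\frac{f_2}{f_1},\qquad
w(x)=\frac{12{\cal A}^2f^{-4/3}}{S_h(f)},
\end{equation}
where $S_h$ is the one-sided noise spectral density. The band is $|x|\le\ell$, and the signal-to-noise ratio (SNR) is given by $\rho^2=\int w\,dx$. The amplitude decouples from the phase parameters, whose Fisher matrix is the Gram matrix of the functions $v^{k-5}(\ln v)^j$ in $L^2(w\,dx)$. The error $\Delta\psi_k$ is therefore the reciprocal of the distance from the function multiplying $\psi_k$ to the span of all the others.

Let there be $n+1$ parameters in all. Put $\mu=k-5$, and let $\lambda_1,\ldots,\lambda_n$ be the exponents $k'-5$ of the other terms, with repetitions. Those terms span the kernel of $Q(\partial_x)$, where $Q(z)=\prod_i(z-\lambda_i)$. Moreover,
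\[
Q(\partial_x)\,x^{m_k-1}e^{\mu x}=\pm q_ke^{\mu x},\qquad
q_k=(m_k-1)!\prod_{k'\ne k}|k-k'|^{m_{k'}}.
\]
It follows that
\begin{equation}
\Delta\psi_k=\frac{v_c^{5-k}}{q_k\,d},\qquad
d^2=\min\left\{\int|g|^2w\,dx:\ Q(\partial_x)g=e^{\mu x}\right\}.
\label{dist}
\end{equation}
The minimum $d$ is continuous in the exponents, as one sees by using divided differences of $e^{zx}$ as a basis. Logarithms thus need no special treatment, since they correspond to coinciding exponents.

Two consequences of~(\ref{dist}) will be useful. First, raising the noise at any frequency can only increase the errors. Second, since $|e^{i\theta}-1|\le|\theta|$, the minimizer provides two exact waveforms, at most one noise unit apart, whose values of $\psi_k$ differ by $\Delta\psi_k$. A large error is therefore not an artefact of the Fisher approximation.

Suppose first that $S_h\propto f^{-s}$, so that $w=w_ce^{2\gamma x}$ with $\gamma=(3s-4)/2$. Replacing $g$ by $e^{\gamma x}g$ makes the weight constant and adds $\gamma$ to $\mu$ and to every $\lambda_i$. This shift is understood whenever we discuss power-law noise. Define
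\begin{eqnarray}
h_p=\frac{\ell^p}{(2p-1)!!}\sqrt{\frac{2\ell}{2p+1}},\qquad
\tau_n(\lambda)=F_{n-1/2}(\lambda)\,F_{n+1/2}(\lambda),\nonumber\\
F_a(\lambda)=\sum_\kappa
\frac{s_\kappa(\ell^2\lambda_1^2/4,\ldots,\ell^2\lambda_n^2/4)}
{c_\kappa\prod_{i=1}^n(a-i+1)_{\kappa_i}}.
\label{bessel}
\end{eqnarray}
By the theory of Legendre polynomials, $h_p$ is the unweighted distance from $x^p/p!$ to the polynomials of lower degree. The sum runs over partitions $\kappa$ with at most $n$ parts, $s_\kappa$ is the Schur polynomial, $c_\kappa$ is the product of the hook lengths and $(a)_r$ is the rising factorial. Thus $F_a$ is the Bessel function ${}_0F_1$ of a Hermitian matrix argument~\cite{James}. Our first result is
\begin{equation}
\Delta\psi_k=\frac{v_c^{5-k}}{q_kh_n\sqrt{w_c}}
\left[\frac{\tau_n(\lambda_1,\ldots,\lambda_n)}
{\tau_{n+1}(\lambda_1,\ldots,\lambda_n,\mu)}\right]^{1/2}.
\label{exact}
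\end{equation}
Every term in~(\ref{bessel}) is non-negative, so the formula is free of the cancellations that hamper numerical inversion.

To prove it, take generic exponents and let $G_{ij}=\int_{-\ell}^{\ell}e^{(\lambda_i+\lambda_j)x}dx$. Let $S$ be the matrix that sends the values of a polynomial of degree less than $n$ at the points $\lambda_j$ to its values at the points $-\lambda_i$. Then $S^2=1$, and Lagrange's formula gives
\[
S_{ij}=-\frac{Q(-\lambda_i)}{(\lambda_i+\lambda_j)\,Q'(\lambda_j)}.
\]
Put $Y={\rm diag}(e^{\lambda_i\ell})$. Up to diagonal factors independent of $\ell$, the matrix $G$ equals
\[
YSY-Y^{-1}SY^{-1}=(YS+Y^{-1})(Y-SY^{-1}).
\]
The two factors have determinants $\pm\det(Y+Y^{-1}S)$ and $\det(Y-Y^{-1}S)$. Multiplying $Y\pm Y^{-1}S$ on the right by the matrix $(\lambda_i^p)_{0\le p<n}$ gives the entries $2\partial_\ell^p\cosh\lambda_i\ell$ and $2\partial_\ell^p\sinh\lambda_i\ell$ respectively. As a function of $\ell$, therefore, $\det G$ is proportional to the Wronskian of the $\cosh\lambda_i\ell$ times that of the $\sinh\lambda_i\ell$.

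Write $V$ for the Vandermonde determinant. By the Cauchy--Binet formula, the first Wronskian is proportional to
\[
\sum_{p_1>\cdots>p_n\ge0}\det(\lambda_i^{2p_j})\,
\frac{V(p)}{\prod_j(2p_j)!}\,\ell^{\,2\sum_jp_j-n(n-1)/2}.
\]
Set $p_j=\kappa_j+n-j$ and use the identities~\cite{James}
\[
\det(\lambda_i^{2p_j})=V(\lambda^2)s_\kappa(\lambda^2),\qquad
V(p)/{\textstyle\prod_j}\,p_j!=1/c_\kappa,
\]
together with $(2p)!=4^pp!\,(1/2)_p$. The sum becomes a multiple of $\ell^{n(n-1)/2}F_{n-1/2}$. With $(2p+1)!=4^pp!\,(3/2)_p$, the second Wronskian likewise becomes a multiple of $\ell^{n(n+1)/2}F_{n+1/2}$. As $\ell\to0$, Taylor expansion of the exponentials shows that $\det G$ is asymptotic to $V(\lambda)^2$ times the Gram determinant of the $x^p/p!$. This fixes the constant:
\begin{equation}
\det G=V(\lambda)^2\,h_0^2\cdots h_{n-1}^2\,\tau_n(\lambda).
\end{equation}
The ratio of the Gram determinants with and without $e^{\mu x}$ is $Q(\mu)^2d^2/w_c$. Hence $d^2=w_ch_n^2\tau_{n+1}/\tau_n$, and~(\ref{exact}) follows for all exponents by continuity.

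Next we derive bounds that can be evaluated by hand. Let $e_p$ be the orthonormal Legendre polynomials on $[-\ell,\ell]$, and let $\|\cdot\|$ be the unweighted norm. The antiderivative $(Jg)(x)=\frac12\int{\rm sgn}(x-x')g(x')\,dx'$ is an antisymmetric operator. It acts by
\begin{equation}
Je_p=\frac{\ell\,e_{p+1}}{\sqrt{(2p+1)(2p+3)}}
-\frac{\ell\,e_{p-1}}{\sqrt{(2p-1)(2p+1)}},
\label{J}
\end{equation}
where the second term is absent for $p=0$. Its eigenfunctions are $e^{i\omega x}$ with $\omega\ell\in\pi(\mathbb Z+\frac12)$, and its eigenvalues are $1/(i\omega)$. The operator $T=\prod_i(1-\lambda_iJ)$ is thus a Fourier multiplier $t(\omega)$, with
\begin{equation}
|t(\omega)|^2=\prod_i(1+\lambda_i^2/\omega^2)\ge1.
\label{t}
\end{equation}

Since $\partial_x^nT=Q(\partial_x)$, the constraint in~(\ref{dist}) fixes $Tg$ up to a polynomial of degree less than $n$. By the Legendre expansion of $e^{\mu x}$, it is equivalent to
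\begin{equation}
\langle Tg,e_p\rangle=u_p\equiv
h_p\,\mu^{p-n}\,{}_0F_1(p+3/2;\mu^2\ell^2/4),\qquad p\ge n,
\label{constraint}
\end{equation}
where ${}_0F_1$ is now the ordinary scalar function. These coefficients satisfy $|u_{p+1}|\le\epsilon|u_p|$ with $\epsilon=|\mu|\ell/(2n+1)$, and we suppose that $\epsilon<1$. Put $u=\sum_{p\ge n}u_pe_p$. The function $g=T^{-1}u$ is admissible, and~(\ref{t}) gives $\|g\|^2\le u_n^2/(1-\epsilon^2)$.

Conversely, every admissible $g$ obeys $u_n\le\|g\|\,\|T^*e_n\|$. Expanding the product in~(\ref{t}) gives
\[
\|T^*e_n\|^2\le H\equiv\sum_{r=0}^n\frac{(\sum_i\lambda_i^2)^r}{r!}\,\|J^re_n\|^2.
\]
For $1\le r\le n$ the function $J^re_n$ vanishes at $x=\pm\ell$. Its Fourier transform is therefore proportional to $j_n(\omega\ell)/\omega^r$, where $j_n$ is the spherical Bessel function. The Weber--Schafheitlin integral~\cite{Watson} then gives
\[
\|J^re_n\|^2=\ell^{2r}\,\frac{\int_0^\infty j_n(z)^2z^{-2r}dz}{\int_0^\infty j_n(z)^2dz}
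={2r\choose r}\prod_{i=1}^r\frac{\ell^2}{(2n+1)^2-4i^2}.
\]
We conclude that
\begin{equation}
\sqrt{1-\epsilon^2}\le\frac{\Delta\psi_k}{\sigma_k}\le\sqrt H,\qquad
\sigma_k\equiv\frac{v_c^{5-k}}{q_ku_n\sqrt{w_c}}.
\label{bracket}
\end{equation}

Let us apply this to LISA. Take an equal-mass, non-spinning binary with $M=4\times10^5M_\odot$, which lies in the most favourable range found in~\cite{AIQS}. We follow it up to $v=6^{-1/2}$ with $\ell=3/4$, which corresponds to about its last year, so that $v_c=0.1928$. For acceleration noise, $S_h\propto f^{-4}$, the shifted exponents are $k-1$ and $\rho^2=\frac14w_c\sinh6$. In GR,
\[
(32/3)\,(\psi_0,\psi_2,\psi_3,\psi_4,\psi_7)=(1,\ 6.442,\ -50.27,\ 46.25,\ 1131).
\]
Table~\ref{tab} lists $\rho\sigma_k/|\psi_k|$, obtained by direct substitution. For example, the tail term in the 4.5PN test has $n=13$, $q_3=1.944\times10^6$ and $u_{13}=7.36\times10^{-16}$. All entries have $\epsilon\le0.3$ and $H<2.5$.

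\begin{table}[b]
\caption{\label{tab}SNR at which the fractional error in $\psi_k$ equals one, for $S_h\propto f^{-4}$ and $\ell=3/4$. By~(\ref{bracket}), the exact value lies between 0.95 and 1.6 times the unrounded entry.}
\begin{center}\footnotesize
\begin{tabular}{lcccccc}
\br
Test & $n+1$ & $\psi_0$ & $\psi_2$ & $\psi_3$ & $\psi_4$ & $\psi_7$\\
\mr
3.5PN, logs frozen & 8 & 1.6 & $1.8\times10^2$ & $4.7\times10^2$ & $4.5\times10^3$ & $3.9\times10^3$\\
3.5PN, logs free & 10 & 27 & $7.9\times10^3$ & $4.0\times10^4$ & $1.2\times10^6$ & $1.1\times10^6$\\
4.5PN, logs free & 14 & $4.5\times10^3$ & $3.9\times10^6$ & $3.9\times10^7$ & $2.7\times10^9$ & $2.7\times10^{11}$\\
\br
\end{tabular}
\end{center}
\end{table}

The first row agrees with the estimate in~\cite{AIQS} that an SNR of some thousands is needed. The other rows show how much that estimate depends on freezing the logarithms and stopping at 3.5PN. The LISA noise model of~\cite{BBW} satisfies $S_h\ge9.18\times10^{-52}(f/{\rm Hz})^{-4}\,{\rm Hz}^{-1}$. With this noise term alone, our binary would have $\rho\simeq6\times10^4$ if optimally oriented at 3~Gpc. The remaining noise only increases the errors. Hence the fractional errors in $\psi_4$ and $\psi_7$ exceed 15 once the logarithms are freed at 3.5PN. In the 4.5PN test they exceed 60 for the 1PN coefficient and 600 for the tail.

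We now turn to a general noise curve, and return to the unshifted exponents. Let $w$ be piecewise continuous and bounded between two positive constants on the band. Define
\begin{equation}
\bar w=\exp\left[\frac1\pi\int_0^\pi\ln w(\ell\cos\theta)\,d\theta\right].
\end{equation}
Our second result is that, under~(\ref{mult}) and uniformly over the leading coefficients,
\begin{equation}
\Delta\psi_k=[1+o(1)]\,\frac{v_c^{5-k}\,e^{3\ell^2/2}}{q_k\,u_n\sqrt{\bar w}}
\qquad(N\to\infty).
\label{szego}
\end{equation}

To derive it, note that $n=N^2/12+O(N)$. All exponents are therefore $O(\sqrt n)$, so that $\epsilon\to0$, and
\[
\ell^2n^{-2}\sum_i\lambda_i^2\to\beta\equiv6\ell^2.
\]
To a square-integrable function $c(\theta)=\sum_mc_me^{im\theta}$ we associate $c^{[n]}=\sum_{m\ge-n}c_me_{n+m}$. We denote the mean over the circle by $\langle\cdot\rangle_\theta$. Writing $T=U|T|$ with $U$ unitary, we examine in turn how $x$, $|T|$ and $U$ act on $c^{[n]}$ for large $n$.

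By the three-term recurrence of the Legendre polynomials, multiplication by $x$ acts in the limit as multiplication of $c$ by $\ell\cos\theta$. All moments of the measure $|c^{[n]}|^2dx$ therefore converge, and the limiting measure is absolutely continuous. Hence, for every bounded, piecewise continuous $W$,
\begin{equation}
\int|c^{[n]}|^2\,W\,dx\to\left\langle|c|^2\,W(\ell\cos\theta)\right\rangle_\theta .
\label{weak}
\end{equation}

Now let $c$ be a trigonometric polynomial. We have
\[
|j_p(\omega\ell)|\le\frac{|\omega\ell|^p}{(2p+1)!!},\qquad
|t(\omega)|\le\left(1+\frac{\max_i|\lambda_i|}{|\omega|}\right)^n.
\]
So the modes with $|\omega|\ell<n/2$ contribute at most $(e/4+o(1))^n$ to the norms of $c^{[n]}$ and $|T|^{\pm1}c^{[n]}$. On the other modes, $|t|^2=\exp[\beta n^2/(\omega\ell)^2+o(1)]$ uniformly. By~(\ref{J}), the operator $nJ/\ell$ acts in the limit as multiplication of $c$ by $i\sin\theta$. Approximating $\exp(\pm\beta z^2/2)$ uniformly by polynomials on $|z|\le2$, we obtain
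\begin{equation}
\left\|\,|T|^{\pm1}c^{[n]}-\left(e^{\pm\frac12\beta\sin^2\theta}c\right)^{[n]}\right\|\to0.
\label{modulus}
\end{equation}

The multiplier $U$ has phase $\sum_i\arctan(\lambda_i/\omega)$. For $|\omega|\ell\ge n/3$, its derivative is at most $\sum_i|\lambda_i|/\omega^2=O(n^{-1/2})$ in modulus. Multiplication by $e^{i\pi mx/\ell}$, with $m$ a fixed integer, shifts $\omega$ by a fixed amount, so it commutes with $U^{-1}$ on $c^{[n]}$ up to $o(1)$. Each Fourier coefficient of $|U^{-1}c^{[n]}|^2$ thus has the same limit as that of $|c^{[n]}|^2$. The two measures have the same absolutely continuous weak limit, and~(\ref{weak}) holds with $U^{-1}c^{[n]}$ in place of $c^{[n]}$. By density this is true for every square-integrable $c$.

Put $\Omega(\theta)=w(\ell\cos\theta)e^{-\beta\sin^2\theta}$. Since $T^{-1}=U^{-1}|T|^{-1}$ and $T^*=U^{-1}|T|$, we have shown that for every trigonometric polynomial $c$,
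\begin{equation}
\int|T^{-1}c^{[n]}|^2w\,dx\to\langle|c|^2\Omega\rangle_\theta,\qquad
\int\frac{|T^*c^{[n]}|^2}{w}\,dx\to\langle|c|^2/\Omega\rangle_\theta.
\label{limits}
\end{equation}
Szeg\H{o}'s theorem~\cite{GS} states that the infimum of $\langle|c|^2\Omega\rangle_\theta$ over finite sums $c=1+\sum_{m>0}c_me^{im\theta}$ is $\exp\langle\ln\Omega\rangle_\theta$. The same holds for sums over $m<0$.

For a sum over $m<0$, the function $g=T^{-1}(u_nc^{[n]}+u-u_ne_n)$ satisfies~(\ref{constraint}), and $\|u-u_ne_n\|=o(u_n)$. The first limit in~(\ref{limits}) gives $\limsup d^2/u_n^2\le\exp\langle\ln\Omega\rangle_\theta$. For a sum over $m>0$, every admissible $g$ has $\langle g,T^*c^{[n]}\rangle=u_n[1+o(1)]$. The Cauchy--Schwarz inequality, the second limit and Szeg\H{o}'s theorem for $1/\Omega$ give the matching bound on the lower limit. Thus $d^2/u_n^2\to\bar we^{-\beta/2}$. The argument applies to any sequence of orders $k\le N$, which proves~(\ref{szego}).

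The mean $\bar w$ gives most weight to the two edges of the band, wherever the SNR is accumulated. Since $\rho^2=\int_0^\pi w\,\ell\sin\theta\,d\theta$, Jensen's inequality gives $\bar w\le2\rho^2/(\pi\ell)$. For the band of table~\ref{tab} and at equal SNR, no noise curve can therefore lower the asymptotic errors by more than a factor 6.6 relative to $S_h\propto f^{-4}$.

For fixed $k$, Stirling's formula and~(\ref{mult}) give
\begin{eqnarray*}
-\ln u_n=n\ln[2n/(e\ell)]+O(\ln n),\\
\ln q_k=(N^2/12)(\ln N-1/2)+O(N\ln N).
\end{eqnarray*}
For a noise curve of fixed shape, equation~(\ref{szego}) then becomes
\begin{equation}
\ln(\rho\,\Delta\psi_k)=\frac{N^2}{12}\,
\ln\frac{N}{\sqrt e\,\ln(f_2/f_1)}+O(N\ln N).
\label{law}
\end{equation}
The highest order that can be included while a given $\psi_k$ is measured to a given accuracy is thus $N\sim(24\ln\rho/\ln\ln\rho)^{1/2}$.

Multiband data have gaps, on which $w$ vanishes, and need a separate argument. Let $w\ge0$ be any integrable weight on $[-\ell,\ell]$ with $\rho>0$. Let $h_n(w)$ be the distance in $L^2(w\,dx)$ from $x^n/n!$ to the polynomials of lower degree. We claim that, at every order,
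\begin{equation}
\left|\ln\frac{d}{h_n(w)}\right|\le|\mu|\ell+2\ell\max_i|\lambda_i-\mu|.
\label{gaps}
\end{equation}
Factoring out $e^{\mu x}$ accounts for the first term and reduces the claim to $\mu=0$. By continuity we may take the $\lambda_i$ distinct and non-zero. The minimizers defining $d$ and $h_n(w)$ are each orthogonal to an $n$-dimensional Chebyshev system, so each has $n$ distinct zeros in the interval. It is therefore enough to compare $\prod_j(x-x_j)/n!$ with the solution $g$ of $Q(\partial_x)g=1$ that vanishes at the same arbitrary points $x_1<\cdots<x_n$.

The Harish-Chandra--Itzykson--Zuber formula~\cite{HCIZ} reads
\[
\det(e^{\lambda_iy_j})=\frac{V(\lambda)V(y)}{\prod_{p<n}p!}\,I(y),\qquad
I(y)=\int e^{\sum_{ij}\lambda_iy_j|Z_{ij}|^2}dZ,
\]
where $dZ$ is the normalized Haar measure on the unitary group. In particular $|\partial\ln I/\partial y_j|\le\max_i|\lambda_i|$. Write $g$ as a ratio of determinants by Cramer's rule. In the numerator, order the points $x,x_1,\ldots,x_n$, subtract neighbouring columns and express the differences as integrals. The resulting factor $\prod_i\lambda_i$ cancels $Q(0)$ up to sign, leaving
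\[
|g(x)|=\int\frac{|V(y)|\,I(y)}{|V(x_1,\ldots,x_n)|\,I(x_1,\ldots,x_n)}\,d^ny,
\]
where $y_j$ runs over the $j$th gap between the ordered points. With $I$ replaced by 1, the integral equals $\prod_j|x-x_j|/n!$. Each $x_j$ is an end of the $j$th gap, so $\sum_j|y_j-x_j|\le2\ell$. The ratio of the two values of $I$ thus lies between $\exp(\pm2\ell\max_i|\lambda_i|)$, which proves~(\ref{gaps}).

Suppose that $w$ is bounded between positive constants on a finite union of intervals and vanishes elsewhere. Then $[n!\,h_n(w)]^{1/n}$ tends to the logarithmic capacity of that set~\cite{ST}, which is $\ell/2$ for a single band. The right side of~(\ref{gaps}) is only $O(N)$. So~(\ref{law}) holds for multiband data, with remainder $o(N^2)$, if $\ln(f_2/f_1)$ is replaced by four times the capacity of the observed set in $\ln f$. Two bands of logarithmic width $L$, with centres a distance $D\ge L$ apart, act like one band of width $2\sqrt{LD}$. The gain from multiband observation is thus exponential in the number of parameters, but it leaves the leading term $(N^2/12)\ln N$ unchanged.

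Since individual coefficients are so costly, we next ask how many combinations of them can be measured. We return to a single band and remove the truncation. Principal components depend on the unit chosen for each coefficient. In the spirit of the convergence prior of Perkins and Yunes~\cite{PY}, we choose a velocity $R$ above the band, so that $y=\ln(R/v)$ ranges over an interval $[y_1,y_2]$ with $y_1>0$. We write the deviation from GR as
\begin{equation}
\delta\Psi=v^{-5}g(y),\qquad
g(y)=\sum_{k=0}^\infty\sum_{j<m_k}a_{kj}\,e^{-ky}\,\frac{y^j}{j!}.
\label{units}
\end{equation}
The factor $1/j!$ is the one produced when logarithms exponentiate, and a constant prefactor would not affect what follows.

Let $\Lambda_1\ge\Lambda_2\ge\cdots$ be the eigenvalues of the infinite Fisher matrix of the $a_{kj}$. Our third result is that, under~(\ref{mult}),
\begin{equation}
\ln\frac{\Lambda_p}{\rho^2}=-2\xi p+o(p),\qquad
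\xi=\pi\,\frac{K(y_1/y_2)}{K(\sqrt{1-y_1^2/y_2^2})},
\label{pca}
\end{equation}
where $K$ is the complete elliptic integral as a function of the modulus. The number of components with error below one unit is therefore asymptotic to
\[
p_\rho=\xi^{-1}\ln\rho,
\]
whatever the shape of the noise curve within the band. For the band of table~\ref{tab} and $R=1/\sqrt3$, the light-ring value, $\xi\simeq1.62$. Asymptotically, each further component costs a factor of about five in SNR.

The weight $wv^{-10}/\rho^2$ is bounded above and below. It thus suffices to show that the singular values $s_p$ of the map $A:a\mapsto g$, from square-summable sequences to $L^2[y_1,y_2]$, are $e^{-\xi p+o(p)}$.

For the upper bound we use Zolotarev's theorem~\cite{BT}. It provides points $z_1,\ldots,z_p$ in $[y_1,y_2]$ such that $B(y)=\prod_i(y-z_i)/(y+z_i)$ obeys $|B|\le2e^{-\xi p}$ on that interval. If $\|a\|\le1$, then $g$ is analytic for ${\rm Re}\,y>0$ and $|g|\le e^{|y|}/(1-e^{-{\rm Re}\,y})$. Impose the $p$ linear conditions $g(z_i)=0$, and apply the maximum principle to $g/B$ on the region ${\rm Re}\,y>\delta$, $|y|<1/\delta$. On its boundary each factor of $B$ has modulus $1-O(\delta)$. Hence $s_{p+1}\le C_\delta\,e^{-[\xi-O(\delta)]p}$, and $\delta$ can be taken arbitrarily small.

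The logarithms enter in the lower bound. For $\phi\in L^2[y_1,y_2]$ let
\[
\Phi(z)=({\cal L}\phi)(z)=\int_{y_1}^{y_2}\phi(y)e^{-zy}dy.
\]
The entries of $A^*\phi$ are $(-1)^j\Phi^{(j)}(k)/j!$ with $j<m_k$. Let $X$ be large, put $z_0=X/\sqrt{\ln X}$, and suppose that $\|A^*\phi\|\le1$ and $\|\phi\|\le e^X$. For real $z\ge z_0$, expand $\Phi$ about the nearest integer $k$, keeping $m_k\ge z_0/7$ terms. This gives
\[
|\Phi(z)|\le2+O(e^X)\,(y_2/2)^{m_k}/m_k!\le3,
\]
because $z_0\ln z_0/X\to\infty$. We also have $|\Phi(z)|=O(e^{X-y_1z})$, so $\int_{z_0}^\infty|\Phi|^2dz=O(X)$. By homogeneity, every $\phi$ therefore satisfies
\begin{equation}
\|{\cal L}(e^{-z_0y}\phi)\|_{L^2(0,\infty)}
\le C\sqrt X\left(\|A^*\phi\|+e^{-X}\|\phi\|\right).
\label{compare}
\end{equation}

The operator ${\cal L}^*{\cal L}$ has kernel $1/(y+y')$. In the variable $\ln y$ it is a convolution with Fourier transform $\pi\,{\rm sech}\,\pi\omega$, acting on an interval of half-length $b=\frac12\ln(y_2/y_1)$. Widom's theorem on convolution operators with exponentially decaying transform~\cite{Widom} states that the logarithm of its $p$th eigenvalue is asymptotic to $-p\pi K({\rm sech}\,b)/K(\tanh b)$. By Landen's transformation this is $-2\xi p$.

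Now let $e^{-z_0y}\phi$ range over the span of the first $p$ eigenfunctions, and take $X=2\xi p$. Since $z_0=o(p)$, the left side of~(\ref{compare}) is at least $e^{-\xi p-o(p)}\|\phi\|$, and the last term on the right is negligible. Hence $s_p\ge e^{-\xi p-o(p)}$, which completes the proof of~(\ref{pca}).

This spectrum also fixes how well a deviation can be detected when one does not ask which coefficient is responsible. We work in the linear-signal approximation and follow the standard argument for testing in an ellipsoid~\cite{IS}. Project out the finitely many GR parameters. By interlacing, this shifts the index in~(\ref{pca}) by a bounded amount. The components of the data are then independent unit normal variables with means $\vartheta_p$, and the condition $\|a\|\le1$ becomes $\sum_p\vartheta_p^2/\Lambda_p\le1$. The residual SNR is given by $\rho_\perp^2=\sum_p\vartheta_p^2$.

Let $\zeta_1,\zeta_2>0$ be the upper normal quantiles of the allowed false-alarm and false-dismissal probabilities. The smallest residual SNR above which a single test detects every such deviation satisfies
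\begin{equation}
\rho_\perp^2=[1+o(1)]\,(\zeta_1+\zeta_2)\sqrt{2\xi^{-1}\ln\rho}.
\label{threshold}
\end{equation}
Indeed, for any $\delta>0$ the components beyond $\nu=\lceil(1+\delta)p_\rho\rceil$ contribute at most $\Lambda_\nu\to0$ to $\rho_\perp^2$. Near threshold, the sum of squares of the first $\nu$ components is asymptotically normal with mean $\nu+\rho_\perp^2$ and variance $2\nu$, and the power of this $\chi^2$ test increases with $\rho_\perp$. Conversely, the ellipsoid contains the sphere of radius $\rho_\perp$ in the first $\lfloor(1-\delta)p_\rho\rfloor$ coordinates. By the Neyman--Pearson lemma, the $\chi^2$ test on those coordinates is the most powerful one against the uniform distribution on that sphere. Letting $\delta\to0$ gives~(\ref{threshold}). Testing all PN orders at once therefore raises the threshold by only a factor of order $(\ln\rho)^{1/4}$ over a search for one known deviation.

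The distinction between detecting a deviation and identifying it matters for particular theories. A graviton of Compton wavelength $\lambda_g$ shifts $\psi_2$ in proportion to $\lambda_g^{-2}$~\cite{Will}, so a bound read off from that coefficient scales as $(\Delta\psi_2)^{-1/2}$. In the example of table~\ref{tab}, the eight-parameter bound weakens by more than a factor 5 when the logarithms are freed, and by more than a factor 100 in the 4.5PN test.

We have considered only the phase of the dominant harmonic during the inspiral. Aligned spins and dipole radiation change the list of exponents at most, and (\ref{exact}), (\ref{bracket}) and~(\ref{gaps}) hold for any real exponents. Higher harmonics, precession, eccentricity and the merger carry further information that we have not used. As in~\cite{AIQS}, the errors in individual coefficients involve no prior, whereas (\ref{pca}) and~(\ref{threshold}) refer to the units in~(\ref{units}). The large-order results assume the pattern~(\ref{mult}), and we have not bounded their remainders at realistic SNR. The LISA errors quoted above rest on the finite-order inequality~(\ref{bracket}) alone.

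\begin{thebibliography}{99}
\bibitem{BFHLT} Blanchet L, Faye G, Henry Q, Larrouturou F and Trestini D 2023 {\it Phys. Rev. Lett.} {\bf 131} 121402
\bibitem{logs} Goldberger W D and Ross A 2010 {\it Phys. Rev.} D {\bf 81} 124015; Fujita R 2012 {\it Prog. Theor. Phys.} {\bf 128} 971
\bibitem{BS} Blanchet L and Sathyaprakash B S 1995 {\it Phys. Rev. Lett.} {\bf 74} 1067
\bibitem{AIQS} Arun K G, Iyer B R, Qusailah M S S and Sathyaprakash B S 2006 {\it Class. Quantum Grav.} {\bf 23} L37
\bibitem{few} Arun K G, Iyer B R, Qusailah M S S and Sathyaprakash B S 2006 {\it Phys. Rev.} D {\bf 74} 024006; Yunes N and Pretorius F 2009 {\it Phys. Rev.} D {\bf 80} 122003; Li T G F {\it et al} 2012 {\it Phys. Rev.} D {\bf 85} 082003
\bibitem{fourPN} Dutta Roy P, Datta S and Arun K G 2024 arXiv:2406.07691; Liang X-M, Wang Y-Z, Zhu T, Zhao W and Zhang X 2026 arXiv:2606.12931
\bibitem{multiband} Gupta A {\it et al} 2020 {\it Phys. Rev. Lett.} {\bf 125} 201101; Datta S {\it et al} 2021 {\it Phys. Rev.} D {\bf 103} 024036
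\bibitem{PCA} Pai A and Arun K G 2013 {\it Class. Quantum Grav.} {\bf 30} 025011; Saleem M, Datta S, Arun K G and Sathyaprakash B S 2022 {\it Phys. Rev.} D {\bf 105} 084062; Datta S 2023 arXiv:2303.04399; Seymour B C, Golomb J and Chen Y 2026 arXiv:2602.17524; Abac A G {\it et al} 2026 arXiv:2603.19020
\bibitem{Kumar} Kumar S, Mahapatra P, Gupta I M, Saleem M, Sathyaprakash B S and Arun K G 2026 arXiv:2611.20738
\bibitem{control} Cannarsa P, Martinez P and Vancostenoble J 2017 arXiv:1706.02435; Zikkos E 2022 arXiv:2211.07226
\bibitem{sloppy} Waterfall J J {\it et al} 2006 {\it Phys. Rev. Lett.} {\bf 97} 150601; Quinn K N, Wilber H, Townsend A and Sethna J P 2019 {\it Phys. Rev. Lett.} {\bf 122} 158302
\bibitem{James} James A T 1964 {\it Ann. Math. Statist.} {\bf 35} 475; Macdonald I G 1995 {\it Symmetric Functions and Hall Polynomials} 2nd edn (Oxford: Clarendon) ch~I
\bibitem{Watson} Watson G N 1944 {\it A Treatise on the Theory of Bessel Functions} 2nd edn (Cambridge: Cambridge University Press) \S13.41
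\bibitem{BBW} Berti E, Buonanno A and Will C M 2005 {\it Phys. Rev.} D {\bf 71} 084025
\bibitem{GS} Grenander U and Szeg\H{o} G 1958 {\it Toeplitz Forms and Their Applications} (Berkeley: University of California Press) ch~3
\bibitem{HCIZ} Harish-Chandra 1957 {\it Am. J. Math.} {\bf 79} 87; Itzykson C and Zuber J-B 1980 {\it J. Math. Phys.} {\bf 21} 411
\bibitem{ST} Stahl H and Totik V 1992 {\it General Orthogonal Polynomials} (Cambridge: Cambridge University Press) chs~3 and 4
\bibitem{PY} Perkins S and Yunes N 2022 arXiv:2201.02542
\bibitem{BT} Beckermann B and Townsend A 2017 {\it SIAM J. Matrix Anal. Appl.} {\bf 38} 1227
\bibitem{Widom} Widom H 1964 {\it Arch. Rational Mech. Anal.} {\bf 17} 215
\bibitem{IS} Ingster Yu I and Suslina I A 2003 {\it Nonparametric Goodness-of-Fit Testing Under Gaussian Models} (New York: Springer)
\bibitem{Will} Will C M 1998 {\it Phys. Rev.} D {\bf 57} 2061
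\end{thebibliography}
\end{document}
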